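\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\UU}{\mathrm{U}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

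\title[Irreducible restrictions for finite unitary groups]{Lusztig correspondence and irreducible restrictions for finite unitary groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 20C33; Secondary 20E28}

\begin{abstract}
The irreducible restriction problem asks when a representation of a nearly simple group stays irreducible on a proper subgroup. We solve it for complex representations and maximal subgroups of $\SU_n(q)$, for every $q$ and every $n\ge13$, and likewise for the groups between $\SU_n(q)$ and $\UU_n(q)$. Only the Weil representations and two further families occur, and the subgroups are of four types. The proof starts from Z.~Wang's factorization of branching multiplicities along the Lusztig correspondence. We use it to find eigenvalues of a sum of transvections in an arbitrary irreducible representation. Outside an explicit list of representations, these eigenvalues force an irreducible subgroup to be transitive on isotropic points.
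\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

In \cite{A}, Aschbacher reduced the study of maximal subgroups of finite classical groups to that of nearly simple irreducible subgroups. To decide which of these are maximal, one has to know when an irreducible representation of a nearly simple group $G$ stays irreducible on a proper subgroup $H$. This is the \emph{irreducible restriction problem}. For symmetric groups it was solved by Saxl \cite{Sa} in characteristic zero, and by Brundan and Kleshchev \cite{BK} in characteristic greater than $3$. When $G$ and $H$ are of Lie type in the same characteristic, Seitz \cite{Se} limited the possible pairs $(G,H)$ over fields with more than three elements. Kleshchev and Tiep \cite{KT} solved the problem for the groups between $\SL_n(q)$ and $\GL_n(q)$ in all non-defining characteristics. Several families of small rank have also been treated, see for example \cite{N,SF}. As far as we know, there is no classification for any other family of classical groups of unbounded rank, even over $\CC$.

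Our aim is to give one for the complex representations of the unitary groups. The tool comes from the finite Gan--Gross--Prasad problem. Wang \cite{W} showed that Reeder's formula \cite{R} for pairings of Deligne--Lusztig characters is a product over the eigenvalues of the semisimple parameters. Through the Lusztig correspondence, every branching multiplicity then becomes a product of unipotent ones. For us the point is that the constituents of a restriction can be varied at each eigenvalue independently. An irreducible subgroup which is intransitive on isotropic points forces certain of these constituents to have the same character ratio at a transvection, and the independence makes this almost always impossible.

\subsection{Representations of finite unitary groups}\label{sec1.1}

Let $q=p^f$, where $p$ is any prime, and put
\[
Q:=-q,\qquad m:=\lfloor n/2\rfloor .
\]
Let $V$ be an $n$-dimensional space over $\FF_{q^2}$ with a nondegenerate Hermitian form $(\,,)$. We write $\UU_n=\UU_n(q)$ for its isometry group and $Z$ for the center of $\UU_n$. All representations of finite groups are complex unless we say otherwise. A \emph{twist} of a representation is its product with a linear character.

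For $a\in\overline{\FF}_q^{\times}$ let $[a]=\{a^{Q^i}: i\ge0\}$. The Lusztig correspondence labels the irreducible representations $\pi_\lambda$ of $\UU_n$ by the families of partitions $\lambda=(\lambda[a])_{[a]}$ with
\[
\sum_{[a]}\#[a]\cdot|\lambda[a]|=n .
\]
There are $q+1$ orbits of size one. We identify them with the characters $\xi$ of $Z\cong\UU_1$, in such a way that $\xi\circ\det$ has the partition $(n)$ at $\xi$. The following representations will be important. In the table $\xi\neq1$, and all partitions not shown are empty.
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|l|l}
&\text{label}&\text{degree}\\ \hline
\zeta_1&\lambda[1]=(n-1,1)& q\,|Q^{n-1}-1|/(q+1)\\
\zeta_\xi&\lambda[1]=(n-1),\ \lambda[\xi]=(1)&|Q^n-1|/(q+1)\\
\alpha_\xi&\lambda[1]=(n-2,1),\ \lambda[\xi]=(1)&q\,|(Q^n-1)(Q^{n-2}-1)|/(q+1)^2\\
\beta&\lambda[1]=(n-3,2,1)&\dfrac{q^4\,|(Q^n-1)(Q^{n-2}-1)(Q^{n-4}-1)|}{(q+1)^2(q^3+1)}
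\end{array}
\]
The first two lines are the Weil representations. We say that $\pi_\lambda$ is of \emph{Siegel type} if $\lambda$ has the partition $(m)$ at an orbit of size two. Such a representation is induced from a linear character of the stabilizer of a maximal totally isotropic subspace. For odd $n$ its degree is $(q^3+1)(q^5+1)\cdots(q^n+1)$.

Twisting translates the orbits $[a]$. So for $n\ge6$, Clifford theory shows that all these representations are irreducible on $\SU_n$, except that a representation of Siegel type with $n$ even may have two constituents.

Fix $\delta\in\FF_{q^2}^\times$ with $\delta^q=-\delta$. For an isotropic vector $v$, possibly zero, define $t_v\in\SU_n$ by $t_v(w)=w+\delta(w,v)v$. Let $\cP$ be the set of isotropic points, that is, of isotropic one-dimensional subspaces. For $n\ge4$, the permutation module is a sum of three distinct irreducible $\SU_n$-modules,
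\[
\CC[\cP]=\CC\oplus\cE_{n-1}\oplus\cE_n .
\]
The indexing is fixed in subsection \ref{sec2.3}. For $x\in\cP$ put $E_x:=\sum_{v\in x}t_v\in\CC[\SU_n]$. Each representation $\pi$ of $\UU_n$ gives an equivariant map
\[
\Phi_\pi:\CC[\cP]\longrightarrow\End(\pi),\qquad x\longmapsto\pi(E_x).
\]

\subsection{The main results}

Our first theorem says that $\Phi_\pi$ is almost always injective on both nontrivial summands.

\begin{theorem}\label{main1}
Let $n\ge6$, and let $\pi\in\Irr(\UU_n)$ have degree greater than one.
\begin{enumerate}
\item[(i)] If $\Phi_\pi(\cE_{n-1})=0$, then either $\pi$ is a twist of $\zeta_1$, or $n$ is even and $\pi$ is of Siegel type.
\item[(ii)] If $\Phi_\pi(\cE_n)=0$, then either $\pi$ is a twist of $\zeta_\xi$, $\alpha_\xi$ $(\xi\ne1)$ or $\beta$, or $n$ is odd and $\pi$ is of Siegel type.
\end{enumerate}
\end{theorem}

For every other $\pi$ of degree greater than one, it follows that an irreducible subgroup is transitive on $\cP$. A study of the exceptions leads to the classification.

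\begin{theorem}\label{main2}
Let $n\ge13$ and $\SU_n\le G\le\UU_n$, and let $\chi\in\Irr(G)$ have degree greater than one. Let $H\le G$ be a subgroup which does not contain $\SU_n$. If $\chi|_H$ is irreducible, then $\chi$ is the restriction of a twist of $\pi$ and $H\le M$, where $\pi\in\Irr(\UU_n)$ and $M\le\UU_n$ are as in one of the following cases.
\begin{enumerate}
\item[(i)] $M$ is the stabilizer of a maximal totally isotropic subspace. Either $n$ is odd and $\pi=\zeta_1$, or $n$ is even and $\pi$ is $\zeta_\xi$, $\alpha_\xi$ $(\xi\neq1)$ or $\beta$.
\item[(ii)] $n$ is even, $M$ is the normalizer of $\Sp_n(q)$, and one of the following holds:
\begin{itemize}
\item $\pi=\zeta_\xi$ with $\xi^2\ne1$;
\item $\pi=\zeta_\xi$ with $\xi$ of order $2$, and $G\cap M\not\le Z\cdot\Sp_n(q)$;
\item $q=2$ and $\pi=\alpha_\xi$.
\end{itemize}
\item[(iii)] $n$ is even, $q\le3$, $M=\GL_m(q^2).2$ is the stabilizer of a pair of complementary totally isotropic subspaces, and $\pi=\zeta_\xi$ with $\xi$ of order $q+1$.
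\item[(iv)] $3\mid n$, $q=2$, $M=\UU_{n/3}(8).3$ is a field extension subgroup, and $\pi=\zeta_\xi$ with $\xi\ne1$.
\end{enumerate}
Conversely, in each of these cases $\pi$ is irreducible on $G\cap M$.
\end{theorem}

In particular, this gives all pairs consisting of an irreducible character of $\SU_n(q)$, $n\ge13$, and a maximal subgroup on which it stays irreducible. The bound on $n$ is best possible, see Remark \ref{sharp}. We do not list the smaller irreducible subgroups inside the four groups $M$, and we do not treat modular representations. Restrictions of Weil representations have been much studied, and examples such as the first one in (ii) are well known \cite{TZ,GT1}. The main content of the theorem is that the list is complete.

The plan of comparing $\End(\pi)$ with a permutation module is taken from \cite{Sa,BK,KT}, and root subgroups are used in a related way in \cite{MT}. The new step is to control this comparison by a branching law. Theorem \ref{main1} does not depend on the classification of finite simple groups, but Theorem \ref{main2} does.

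Section \ref{sec2} collects facts on partitions, Weil representations and isotropic points. In Section \ref{sec3} we obtain the factorization of branching multiplicities in the form that we need, and compute the action of the sum of all transvections. Theorem \ref{main1} is proved in Section \ref{sec4}. Section \ref{sec5} treats the four subgroups above, and Section \ref{sec6} excludes all others.

\section{Preliminaries}\label{sec2}

\subsection{Partitions}\label{sec2.1}

We use the notation of \cite{Mac}. For a partition $\lambda$, let $\ell(\lambda)$ be the number of its rows, and let $\lambda^-$ be obtained by deleting its first column. The \emph{weight} of the box $(i,j)$ is $Q^{j-i}$, and $c(\lambda)$ denotes the sum of the weights of the boxes of $\lambda$.

Two partitions $\lambda,\mu$ are \emph{close} if $|\lambda_i-\mu_i|\le1$ for all $i$. For $j\ge1$ let $o_j=\#\{i:\lambda_i=\mu_i=j\}$. For $d\ge1$ put
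\[
b_d(\lambda,\mu):=
\begin{cases}
\prod_j(o_j+1)&\text{if $\lambda,\mu$ are close and $d$ is even},\\
1&\text{if $\lambda,\mu$ are close, $d$ is odd and every $o_j$ is even},\\
0&\text{otherwise}.
\end{cases}
\]

\begin{lemma}\label{part}
\textup{(i)} We have $b_d(\lambda,\mu)=\bigl|\sum_\nu(-1)^{d|\nu|}\bigr|$, where $\nu$ runs over the partitions such that $\lambda/\nu$ and $\mu/\nu$ are vertical strips.

\textup{(ii)} Under the specialization $p_j\mapsto1/(1-Q^j)$ of the power sums, the Schur function $s_\lambda$ is nonzero and
\[
\frac{\partial s_\lambda/\partial p_1}{s_\lambda}=(1-Q)\,c(\lambda)=\sum_{i\le\ell(\lambda)}\bigl(Q^{1-i}-Q^{\lambda_i+1-i}\bigr).
\]
\end{lemma}

\begin{proof}
(i) The sum is empty unless $\lambda$ and $\mu$ are close. If $\lambda_i\ne\mu_i$, then $\nu_i=\min(\lambda_i,\mu_i)$. Among the $o_j$ rows with $\lambda_i=\mu_i=j$, we may shorten the last $0,1,\dots,o_j$, independently for each $j$.

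(ii) Put $\ell=\ell(\lambda)$, $h_i=\lambda_i+\ell-i$ and $z_i=Q^{h_i}$. By the hook formula \cite[I.3]{Mac}, $s_\lambda$ specializes to
\[
\prod_{i<j}(z_j-z_i)\Big/\prod_i\prod_{j=1}^{h_i}(1-Q^j),
\]
up to a factor which is the same for all partitions with at most $\ell$ rows. Since $\partial/\partial p_1$ removes a box, the quotient in (ii) is
\[
\sum_i(1-z_i)\prod_{j\ne i}\frac{z_i/Q-z_j}{z_i-z_j}.
\]
Its value follows from the residue theorem for $\frac{1-z}{z}\prod_j\frac{z/Q-z_j}{z-z_j}$.
\end{proof}

\subsection{Weil representations}\label{sec2.2}

We recall some facts from \cite{Ge}, valid for all $q$. Fix a nontrivial additive character $\psi$ of $\FF_q$. The Weil representation $\omega_n$ of $\UU_n$ has character
\[
\omega_n(g)=(-1)^nQ^{\dim\ker(g-1)} .
\]

Let $V=Y\oplus V'\oplus Y^*$, where $Y$ and $Y^*$ are totally isotropic and in duality, and $V'$ is orthogonal to both. The \emph{mixed model} writes $\omega_n$ as a direct sum of copies of $\omega_{\dim V'}$, indexed by the linear forms $\varphi$ on $Y$. We call these copies fibers, and $\GL(Y)$ permutes them in the natural way. The unipotent radical of the stabilizer of $Y$ acts trivially on the fiber at $0$ and irreducibly on every other fiber. For $v\in Y$, the element $t_v$ acts on the fiber at $\varphi$ by the scalar $\psi(\varphi(v)^{q+1})$.

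Let $n=2m$, and let $W$ be a Hermitian space of dimension $r$. The Weil representation of $\UU(V\otimes W)$ gives commuting actions of $\UU_n$ and $\UU(W)$ on $\CC[W^m]$. The group $\UU(W)$ and the Levi subgroup $\GL_m(q^2)$ act by linear substitutions. The unipotent radical consists of Hermitian matrices $h$, which act by multiplication by $\psi(\sum h_{ij}(w_i,w_j))$. A Weyl element exchanging $Y$ and $Y^*$ acts by a multiple of the Fourier transform with kernel $\psi(\sum\Tr(w_i,w_i'))$. For $\tau\in\Irr(\UU(W))$ we put
\[
\Theta(\tau):=\Hom_{\UU(W)}(\tau,\CC[W^m]).
\]

\subsection{Isotropic points}\label{sec2.3}

The number of nonzero isotropic vectors in $V$ is $-(Q^n-1)(Q^{n-1}-1)$. Write $x\sim y$ if $x,y\in\cP$ are distinct and orthogonal. For $n\ge4$ this is a rank three graph for $\SU_n$. Its valency is
\[
\kappa=-Q^2(Q^{n-2}-1)(Q^{n-3}-1)/(Q^2-1),
\]
and its other eigenvalues are $Q^{n-3}-1$ and $Q^{n-2}-1$; see \cite{BKLP}. For $s\in\{n-1,n\}$, let $\cE_s$ be the eigenspace with eigenvalue $Q^{s-2}-1$. Put
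\[
d_s:=\begin{cases}(q^s-1)/(q^2-1)&\text{if $s$ is even},\\ (q^s+1)/(q+1)&\text{if $s$ is odd}.\end{cases}
\]
The second part of the next lemma is a standard property of tight sets and $m$-ovoids \cite{BKLP}.

\begin{lemma}\label{graph}
\textup{(i)} If $F\in\CC\oplus\cE_s$, then for all $x\in\cP$,
\[
\sum_{y\sim x}F(y)=(Q^{s-2}-1)\Bigl(F(x)+\frac1{Q^s-1}\sum_{y\in\cP}F(y)\Bigr).
\]

\textup{(ii)} If the indicator function of a subset $O\subseteq\cP$ lies in $\CC\oplus\cE_s$, then $d_s$ divides $|O|$.
\end{lemma}

\begin{proof}
Part (i) amounts to the identity $\kappa-(Q^{s-2}-1)=|\cP|\,(Q^{s-2}-1)/(Q^s-1)$. For (ii), apply (i) at any point. It shows that $|O|(Q^{s-2}-1)/(Q^s-1)$ is an integer.
\end{proof}

\section{Lusztig correspondence and branching}\label{sec3}

\subsection{Lusztig correspondence}\label{sec3.1}

The following description is due to Lusztig and Srinivasan \cite{LS}; see also \cite{TV}. Let $\cC$ be the direct sum over $n\ge0$ of the spaces of class functions on $\UU_n$. It is a commutative ring under Deligne--Lusztig induction. Let $T_k\subset\UU_k$ be the cyclic maximal torus of order $|Q^k-1|$. For $\theta\in\Irr(T_k)$, let $R_k(\theta)\in\cC$ be the Deligne--Lusztig character.

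By duality, an orbit $[a]$ of size $d$ corresponds to a Frobenius orbit of characters $\theta_a$ of $T_d$ in general position. Introduce an alphabet $Y_a$ by setting
\[
p_j(Y_a):=R_{jd}(\theta_a\circ\mathrm{Norm}).
\]
Then $\cC$ is the tensor product of the rings of symmetric functions in the $Y_a$, and
\begin{equation}\label{lus}
\pi_\lambda=\pm\prod_{[a]}s_{\lambda[a]}(Y_a).
\end{equation}

Let $g_k$ be the Green function of $T_k$, extended by zero outside the unipotent elements. By the character formula for Deligne--Lusztig induction, we also have $\cC=\CC[g_1,g_2,\dots]\otimes\cC'$, where $\cC'$ consists of the functions supported on elements without the eigenvalue $1$. If $u$ is unipotent and $g$ has no eigenvalue $1$, the product of $f\in\CC[g_1,g_2,\dots]$ and $f'\in\cC'$ has value $f(u)f'(g)$ at $u\oplus g$. Moreover
\begin{equation}\label{green}
R_k(\theta)-g_k\in\cC',\qquad\sum_{\theta}R_k(\theta)=(-1)^k(Q^k-1)\,g_k .
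\end{equation}
By Ennola duality \cite{Ka}, the values of $g_\rho=\prod_ig_{\rho_i}$ are the Green polynomials of $\GL_n$ evaluated at $Q$.

\subsection{Decomposition of the branching multiplicities}\label{sec3.2}

Fix $x=\langle e\rangle\in\cP$ and a decomposition $V=x\oplus V'\oplus x^*$. The stabilizer of $x$ is $N\rtimes(\GL_1(q^2)\times\UU_{n-2})$, where $N$ is a Heisenberg group with center $Z_x=\{t_v:v\in x\}$ and $N/Z_x\cong V'$. For $u\in V'$, let $\psi_u$ be the character $\psi(\Tr(\,\cdot\,,u))$ of $N/Z_x$. Let $\varrho$ be a fiber of $\omega_n$ at a nonzero linear form on $x$. It is a representation of $N\rtimes\UU_{n-2}$. Fix a non-isotropic $u\in V'$. For a representation $\pi$ of $\UU_n$, define representations $D_j\pi$ of $\UU_{n-j}$ by
\[
D_0\pi=\pi\otimes\omega_n,\qquad D_1\pi=\pi|_{\UU_{n-1}},\qquad D_2\pi=(\pi\otimes\varrho)^N,\qquad D_3\pi=\Hom_N(\psi_u,\pi).
\]
These are the first Fourier--Jacobi and Bessel models.

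\begin{proposition}\label{branch}
For $0\le j\le3$, the multiplicity of $\pi_\mu\in\Irr(\UU_{n-j})$ in $D_j\pi_\lambda$ is
\[
\prod_{[a]}b_{\#[a]}(\lambda[a],\mu[a]).
\]
\end{proposition}

This is Wang's factorization \cite{W}, with unipotent factors as in Liu--Wang \cite{LW}. Those papers assume that $q$ is odd and large. We need all $q$, so we include a proof.

\begin{proof}
Define operators $\eta_j$ on $\cC$, acting on the factor $\CC[g_1,g_2,\dots]$ only, by
\[
\eta(z)=\sum_j\eta_jz^{-j}=\exp\Bigl(\sum_{k\ge1}\frac{1-Q^k}{k}g_kz^k\Bigr)\exp\Bigl(-\sum_{k\ge1}z^{-k}\frac{\partial}{\partial g_k}\Bigr).
\]
We claim that $D_j=\pm\eta_j$ on the class functions of $\UU_n$, for $0\le j\le 3$.

Consider first $\GL_n(q)$. Write $f^{(k)}$ for the Bernstein--Zelevinsky derivatives of a class function $f$, and $\Gamma_k$ for the Gelfand--Graev character of $\GL_k(q)$. The decomposition of $f$ on the mirabolic subgroup \cite[\S13]{Z} gives
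\[
q^{\dim\ker(g-1)}f=\sum_{k\ge0}f^{(k)}\times\Gamma_k,\qquad f|_{\GL_{n-1}(q)}=\sum_{k\ge1}f^{(k)}\times\Gamma_{k-1}.
\]
The second formula is Thoma's branching rule. The map $f\mapsto\sum_kf^{(k)}(-z)^{-k}$ is a ring homomorphism which sends $g_k$ to $g_k-z^{-k}$, and
\[
\sum_k\Gamma_k(-z)^k=\exp\Bigl(\sum_k\frac{1-q^k}kg_kz^k\Bigr).
\]
So on unipotently supported functions, the two operations are $\eta_0$ and $-\eta_1$ with $q$ in place of $Q$. Applied to $g_\rho$, these statements are identities between Green polynomials. They hold for all prime powers, hence also at $Q$. For unitary groups, $D_0$ and $D_1$ affect only the factor $\CC[g_1,g_2,\dots]$. Thus $D_0=(-1)^n\eta_0$ and $D_1=-\eta_1$.

By (\ref{green}), the first exponential in $\eta(z)$ is
\begin{equation}\label{exp}
\prod_{[a]}\exp\Bigl(-\sum_{i\ge1}\frac{(-z)^{i\#[a]}}{i}\,p_i(Y_a)\Bigr),
\end{equation}
and the second sends $p_i(Y_a)$ to $p_i(Y_a)-z^{-i\#[a]}$.

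Let $J\pi$ be the space of invariants of $N\rtimes\GL_1(q^2)$ in $\pi$. The operator $J$ is adjoint to multiplication by $R_2(1)=p_2(Y_1)$, so $J=2\,\partial/\partial p_2(Y_1)$ by (\ref{lus}). Therefore (\ref{exp}) gives
\[
J\eta_j-\eta_jJ=-\eta_{j+2}.
\]
On the other hand, $\GL_1(q^2)$ permutes the fibers of $\omega_n$ at nonzero forms simply transitively, so $JD_0=D_0J+D_2$. Next take for $\UU_{n-1}$ the stabilizer of $u$. The characters of $N$ which are trivial on $N\cap\UU_{n-1}$ are the $\psi_{cu}$ with $c\in\FF_{q^2}$, and $\GL_1(q^2)$ permutes those with $c\ne0$ simply transitively. So $JD_1=D_1J+D_3$. This proves the claim.

Now $\eta(z)$ is a tensor product over the orbits $[a]$. At an orbit of size $d$, the factor is
\[
\Bigl(\sum_i(-1)^i(-z)^{di}e_i\Bigr)\Bigl(\sum_i(-1)^iz^{-di}e_i^\perp\Bigr).
\]
By the Pieri rule, its matrix coefficient from $s_{\lambda[a]}$ to $s_{\mu[a]}$ is $\pm z^{d(|\mu[a]|-|\lambda[a]|)}$ times the sum in Lemma \ref{part}(i). Multiplicities are nonnegative, so (\ref{lus}) finishes the proof.
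\end{proof}

For example, $\omega_n=D_0(1)$ is the sum of all the $\zeta_\xi$, and $\zeta_\xi$ is the $\xi$-eigenspace of $Z$.

\subsection{The sum of the transvections}\label{sec3.3}

For a family $\lambda$ put
\[
c(\lambda):=\sum_{\#[a]=1}c(\lambda[a]),\qquad\gamma(\lambda):=1+(Q^{-1}-1)\,c(\lambda).
\]

\begin{proposition}\label{trans}
The sum of the $t_v$ over all isotropic $v\in V$, including $0$, acts on $\pi_\lambda$ by the scalar $Q^n\gamma(\lambda)$.
\end{proposition}

\begin{proof}
The cases $n\le1$ are immediate. Let $t$ be a transvection, and let $m_1$ be the number of parts of $\rho$ equal to $1$. The known values of the Green polynomials \cite{Mo} (see also \cite{Hi}) are
\[
g_\rho(1)=\frac{\prod_{i=1}^n(1-Q^i)}{\prod_i(1-Q^{\rho_i})},\qquad
\frac{g_\rho(t)}{g_\rho(1)}=\frac{1-m_1Q^{n-1}+(m_1-1)Q^n}{(1-Q^n)(1-Q^{n-1})}.
\]
Hence $\sum_vg_\rho(t_v)=Q^n\bigl(1+(Q^{-1}-1)m_1\bigr)g_\rho(1)$.

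Let $\epsilon:\cC\to\CC$ be the ring homomorphism with $\epsilon(R_k(\theta))=1/(1-Q^k)$. For a Deligne--Lusztig character $f$, and so for every class function $f$ on $\UU_n$, these formulas say that
\[
\frac{f(1)}{\prod_{i=1}^n(1-Q^i)}=\epsilon(f),\qquad
\frac{\sum_vf(t_v)}{Q^n\prod_{i=1}^n(1-Q^i)}=\epsilon(f)+Q^{-1}\sum_{\#[a]=1}\epsilon\Bigl(\frac{\partial f}{\partial p_1(Y_a)}\Bigr).
\]
Apply this to (\ref{lus}) and use Lemma \ref{part}(ii).
\end{proof}

\section{The map $\Phi_\pi$}\label{sec4}

In this section we prove Theorem \ref{main1}. Let $n\ge6$, and let $\pi=\pi_\lambda$ have degree greater than one.

\subsection{Eigenvalues of a partial sum of transvections}

Keep the notation of subsection \ref{sec3.2}. Let $X$ be the sum of the $t_v$ over all isotropic $v\in x^\perp$. Thus
\[
X=\sum_{w}\ \sum_{c\in\FF_{q^2}}t_{w+ce},
\]
where $w$ runs over the isotropic vectors of $V'$, including $0$. The element $t_{w+ce}$ lies in $t_wN$.

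\begin{lemma}\label{eig}
Let $j\in\{2,3\}$, and suppose that $\pi_\mu$ occurs in $D_j\pi$. Then $\pi$ contains a nonzero vector on which $E_x$ acts by $Q^{j-1}$ and $X$ acts by $Q^{n-1}\gamma(\mu)$.
\end{lemma}

\begin{proof}
Let $j=2$. Then $\pi$ contains the representation $\varrho^\vee\otimes\pi_\mu$ of $N\rtimes\UU_{n-2}$. Fix $w$, and use the mixed model for the totally isotropic subspace $\langle e,w\rangle$. The group $Z_x$ acts nontrivially exactly on the fibers with $\varphi(e)\ne0$. On these, $\sum_ct_{w+ce}$ acts by
\[
\sum_c\psi\bigl((\varphi(w)+c\varphi(e))^{q+1}\bigr)=1+(q+1)\sum_{y\in\FF_q^\times}\psi(y)=Q .
\]
So this sum acts by $Q$ on $\varrho$ and on $\varrho^\vee$. The case $w=0$ gives the value of $E_x$. By Proposition \ref{trans}, $X$ acts by $Q\cdot Q^{n-2}\gamma(\mu)$.

Let $j=3$, and consider the $\psi_u$-eigenspace of $N$. There $E_x$ acts by $Q^2$. As $c$ varies, $t_w^{-1}t_{w+ce}$ runs evenly over the subspace $\FF_{q^2}w$ of $N/Z_x$. So $\sum_ct_{w+ce}$ acts as $Q^2t_w$ if $w\perp u$, and as $0$ otherwise. On a copy of $\pi_\mu$, therefore, $X$ acts by $Q^2\cdot Q^{n-3}\gamma(\mu)$.
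\end{proof}

Suppose now that $\Phi_\pi(\cE_s)=0$, and write $\{s,s'\}=\{n-1,n\}$. The matrix entries of the function $y\mapsto\pi(E_y)-1$ lie in $\CC\oplus\cE_{s'}$. We have $X=E_x+\sum_{y\sim x}(E_y-1)$. So Lemma \ref{graph}(i) and Proposition \ref{trans} express $\pi(X)$ in terms of $\pi(E_x)$. By Lemma \ref{eig}, every $\pi_\mu$ in $D_j\pi$, $j\in\{2,3\}$, satisfies
\begin{equation}\label{key}
Q^{n-1}\gamma(\mu)=1+Q^{s'-2}(Q^{j-1}-1)+\frac{Q^{s'-2}-1}{Q^{s'}-1}\bigl(Q^n\gamma(\lambda)-1\bigr).
\end{equation}
In particular $c(\mu)$ depends only on $j$. Call it $c_j$. The space $D_2\pi$ is nonzero, because the transvections generate $\SU_n$ and the nontrivial characters of $Z_x$ are conjugate. If $D_3\pi\ne0$ as well, then (\ref{key}) gives
\begin{equation}\label{diff}
c_2-c_3=Q^{s'-n+1}\in\{1,Q\}.
\end{equation}

\subsection{Varying the constituents}

Put
\[
k:=\sum_{[a]}\#[a]\cdot\ell(\lambda[a]).
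\]
Since $\pi$ is not linear, $k\ge2$. Let $\lambda^-=(\lambda[a]^-)$, a family of size $n-k$. By Proposition \ref{branch}, every $\mu$ in $D_j\pi$ is obtained from $\lambda^-$ by adding boxes of total size $k-j$, where a box at $[a]$ has size $\#[a]$. Conversely, we may add boxes independently at the different orbits, provided that each $\mu[a]$ is close to $\lambda[a]$ and has no nonzero row with $\mu[a]_i=\lambda[a]_i$. We use two kinds of additions at an orbit $[a]$ of size one. Write $\ell=\ell(\lambda[a])$.

\emph{Dominoes.} We may add any number of dominoes in the following order. First put two boxes in each of the rows $1,\dots,\ell$, and then put vertical dominoes in the first column. The $i$-th domino has weight $(1+Q)Q^{w_i(a)}$, where
\[
w_i(a)=\lambda[a]_i-i\quad(i\le\ell),\qquad w_i(a)=\ell+1-2i\quad(i>\ell).
\]
The exponents $w_i(a)$ are strictly decreasing in $i$. We have $w_1(a)=\lambda[a]_1-1$, also when $\lambda[a]$ is empty.

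\emph{A single box.} If $\lambda[a]$ has no part equal to $1$, we may add one box in row $\ell+1$. It has weight $Q^{-\ell}$. No other addition of exactly one box at $[a]$ is possible, since it would give $\sum_jo_j=1$.

\begin{lemma}\label{k3}
We have $k\le3$.
\end{lemma}

\begin{proof}
Suppose that $k\ge6$. One of $k-2$ and $k-3$ equals $2h$ with $h\ge2$. Choose distinct orbits $[a]$ and $[b]$ of size one. For $i=0,1,2$, add $i$ dominoes at $[a]$ and $h-i$ dominoes at $[b]$. The three total weights are equal, so $w_1(a)=w_h(b)$ and $w_2(a)=w_{h-1}(b)$. This contradicts $w_2(a)<w_1(a)$ and $w_h(b)<w_{h-1}(b)$.

Suppose that $k\in\{4,5\}$. Then one of $k-2$ and $k-3$ equals $2$. Adding one domino at each orbit of size one in turn, we see that $\lambda[a]_1$ has the same value $h$ at all these $q+1$ orbits.

If $h=0$, add a column of $k-j$ boxes at one of them. This gives $c_2-c_3=Q^{3-k}$, against (\ref{diff}).

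Let $h\ge1$. The orbits of size one contribute at least $q+1\ge3$ to $k$. There is no orbit of size two when $q=2$, so $\lambda$ is supported on the orbits of size one. As $n>k$, we have $h\ge2$. As $2(q+1)>k$, some $\lambda[a]$ equals $(h)$, and we may add a box of weight $Q^{-1}$ there. A domino at another orbit has the integral weight $(1+Q)Q^{h-1}$. Hence $c_2-c_3$ is $(1+Q)Q^{h-1}-Q^{-1}$ if $k=4$, and $Q^{-1}$ if $k=5$. Neither is an integer, against (\ref{diff}).
\end{proof}

\subsection{The cases $k=2$ and $k=3$}

Here $\pi_{\lambda^-}$ occurs in $D_k\pi$. Put
\[
L:=\sum_{\#[a]=1}\ \sum_{i\le\ell(\lambda[a])}Q^{-i},\qquad R:=\sum_{\#[a]=1}\ \sum_{i\le\ell(\lambda[a])}Q^{\lambda[a]_i-i}.
\]
Then $\gamma(\lambda)=1+L-R$ and $\gamma(\lambda^-)=1+L-R/Q$. Substitution in (\ref{key}), with $j=k$, gives
\begin{align}
(Q+1)R&=QL(Q^{n-1}+1)&&\text{if }k=2,\ s=n-1,\label{e1}\\
(Q+1)R&=(QL+Q-1)(Q^{n-2}+1)&&\text{if }k=2,\ s=n,\label{e2}\\
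(Q+1)R&=QL(Q^{n-2}+1)+Q-Q^{n-2}&&\text{if }k=3,\ s=n.\label{e3}
\end{align}

Let $k=2$. There are three possible shapes.

(a) \emph{One row at an orbit of size two.} Then $n$ is even, $\pi$ is of Siegel type, and $L=R=0$. Equation (\ref{e2}) fails, so $s=n-1$.

(b) \emph{A partition $(n_1,n_2)$ at one orbit of size one.} Then $QL=1+Q^{-1}$ and $R=Q^{n_1-1}+Q^{n_2-2}$. The right sides of (\ref{e1}) and (\ref{e2}) are not integers, so $n_2=1$. The two sides of (\ref{e2}) then differ by $(Q-1)(Q^{n-3}-1)\ne0$. Thus $s=n-1$, and $\pi$ is a twist of $\zeta_1$.

(c) \emph{Rows $(n_1)$ and $(n_2)$ at two orbits of size one.} Then $QL=2$ and $R=Q^{n_1-1}+Q^{n_2-1}$. Equation (\ref{e1}) fails, because $(q-1)(q^{n-2}+1)<2(q^{n-1}-1)$. Equation (\ref{e2}) reads $(Q^{n_1-1}-1)(Q^{n_2-1}-1)=0$. Thus $s=n$, and $\pi$ is a twist of $\zeta_\xi$ with $\xi\ne1$.

Let $k=3$. A constituent of $D_2\pi\neq0$ is obtained by adding a single box at an orbit $[a]$ of size one. By (\ref{diff}), its weight $Q^{-\ell(\lambda[a])}$ equals $Q^{s'-n+1}$. So $s'=n-1$, that is, $s=n$, and $\lambda[a]$ is empty. This applies to every orbit where a single box can be added. Therefore each nonempty partition at an orbit of size one has a part equal to $1$. As $n>3$, four shapes remain.

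(d) \emph{One row at an orbit of size three.} Then $L=R=0$, and (\ref{e3}) fails.

(e) \emph{One row at an orbit of size two, and $(1)$ at an orbit of size one.} Then $n$ is odd and $\pi$ is of Siegel type.

(f) \emph{The partitions $(n-2,1)$ and $(1)$ at two orbits of size one.} Then $\pi$ is a twist of some $\alpha_\xi$.

(g) \emph{A partition $(n_1,n_2,1)$ at one orbit of size one.} Equation (\ref{e3}) gives $R=Q^{n-4}+1+Q^{-2}$, which reads $(Q^{n_1-1}-1)(Q^{n_2-2}-1)=0$. So $n_2=2$, and $\pi$ is a twist of $\beta$.

This proves Theorem \ref{main1}. \qed

\subsection{Orbits of an irreducible subgroup}

\begin{proposition}\label{orbits}
Let $n\ge6$ and $\SU_n\le G\le\UU_n$. Let $\chi\in\Irr(G)$ have degree greater than one, and let $\pi\in\Irr(\UU_n)$ lie over $\chi$. Suppose that $\chi$ is irreducible on $H\le G$. Then there is $s\in\{n-1,n\}$ such that
\begin{enumerate}
\item[(i)] $d_s$ divides the size of every $H$-stable subset of $\cP$;
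\item[(ii)] $\Phi_\pi(\cE_s)=0$, unless $H$ is transitive on $\cP$.
\end{enumerate}
If $H$ is transitive, then both values of $s$ have these properties.
\end{proposition}

\begin{proof}
Suppose that $0\ne F\in\cE_s$ is fixed by $H$. Then $\sum_xF(x)E_x$ acts on $\chi$ by a scalar, by Schur's lemma. Its trace is zero because $\sum_xF(x)=0$. Since $\cE_s$ is irreducible under $\SU_n$, the whole of $\cE_s$ acts on $\chi$ as zero. The same holds for the $\UU_n$-conjugates of $\chi$, so $\Phi_\pi(\cE_s)=0$.

The two lists in Theorem \ref{main1} are disjoint. Hence $H$ has nonzero fixed vectors in at most one of $\cE_{n-1}$ and $\cE_n$, and in exactly one if it is intransitive. Now apply Lemma \ref{graph}(ii).
\end{proof}

\section{The four subgroups}\label{sec5}

From now on $n\ge13$ and $\SU_n\le G\le\UU_n$.

\subsection{The parabolic subgroup}\label{sec5.1}

For $r=1,2,3$, let $\mathcal T_r$ be the following set of Weil representations of $\UU_r$:
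\[
\mathcal T_1=\{\xi:\xi\ne1\},\qquad\mathcal T_2=\{\zeta_\xi:\xi\ne1\},\qquad\mathcal T_3=\{\zeta_1\}.
\]
Their degrees are $1$, $q-1$ and $q^2-q$.

A representation $\tau\in\mathcal T_r$ has no nonzero vector fixed by the pointwise stabilizer of a hyperplane. Indeed, that stabilizer is $\UU_1$ or a group $Z_x$. The restriction of $\omega_r$ to $\UU_1$ is a multiple of $\omega_1=\sum_{\xi\ne1}\xi$. The $Z_x$-fixed part of $\omega_r$ is $\omega_{r-2}$, on which the center acts trivially if $r=2$, and without fixed vectors if $r=3$.

\begin{proposition}\label{par}
Let $M$ be the stabilizer of a maximal totally isotropic subspace.
\begin{enumerate}
\item[(i)] If $n$ is odd, then $\zeta_1$ is irreducible on $M\cap\SU_n$.
\item[(ii)] If $n$ is even, then $\zeta_\xi$, $\alpha_\xi$ $(\xi\ne1)$ and $\beta$ are irreducible on $M\cap\SU_n$. Up to twist, they are the representations $\Theta(\tau)$ with $\tau$ in $\mathcal T_1$, $\mathcal T_2$ and $\mathcal T_3$, respectively.
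\end{enumerate}
\end{proposition}

\begin{proof}
(i) Use the mixed model with $\dim V'=1$. The fiber at $0$ is $\omega_1$, which has no $Z$-fixed vectors. So $\zeta_1$ is the sum of one fiber for each $Z$-orbit of nonzero forms $\varphi$. These fibers are irreducible under the unipotent radical. They are pairwise inequivalent, because the function $v\mapsto\varphi(v)^{q+1}$ determines the $Z$-orbit of $\varphi$. They are permuted transitively by $\SL_m(q^2)$.

(ii) Let $\tau\in\mathcal T_r$. By the property above, tuples in $W^m$ which do not span $W$ contribute nothing to $\Theta(\tau)$. On spanning tuples $\UU(W)$ acts freely, and by Witt's theorem the orbits correspond to the Gram matrices of rank $r$. So $\Theta(\tau)$ is a sum of distinct eigenspaces of the unipotent radical, one for each Hermitian $m\times m$ matrix of rank $r$. The group $\SL_m(q^2)$ permutes them transitively. The stabilizer of one of them maps onto $\UU_r$, and acts on it through $\tau$ or its dual. Hence $\Theta(\tau)$ is irreducible on $M\cap\SU_n$, of degree
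\[
\tau(1)\prod_{i=0}^{r-1}(q^n-q^{2i})\big/|\UU_r| .
\]

The group $M$ stabilizes a set of $d_n$ isotropic points, and $d_{n-1}\nmid d_n$. By Proposition \ref{orbits} and Theorem \ref{main1}(ii), $\Theta(\tau)$ is a twist of some $\zeta_\xi$, $\alpha_\xi$ or $\beta$. The degrees show that these correspond to $r=1,2,3$.

The stabilizer in $\GL_m(q^2)$ of an eigenspace contains $\UU_r\times\GL_{m-r}(q^2)$. The first factor recovers $\tau$, and the second acts trivially. So distinct $\tau$ give representations which are not twists of each other. Since $|\mathcal T_1|=|\mathcal T_2|=q$ and $|\mathcal T_3|=1$, all twist classes are obtained.
\end{proof}

\subsection{The symplectic subgroup}\label{sec5.2}

Let $n=2m$ and $r\le3$. Let $\OO(W)$ be the isometry group of the quadratic form $w\mapsto(w,w)$ on the $\FF_q$-space $W$. It is $\OO^-_2(q)$, $\OO_4^+(q)$ or $\OO_6^-(q)$. The subgroup $\Sp_n(q)$ of $\UU_n$ is generated by $\GL_m(q)$, by the symmetric matrices $h$ over $\FF_q$, and by the Weyl element. By the formulas in subsection \ref{sec2.2}, its action on $\CC[W^m]$ commutes with that of $\OO(W)$, for even as well as odd $q$. Hence
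\begin{equation}\label{seesaw}
\Theta(\tau)|_{\Sp_n(q)}=\bigoplus_{\sigma\in\Irr(\OO(W))}\bigl\langle\Ind_{\UU(W)}^{\OO(W)}\tau,\sigma\bigr\rangle\,\Theta'(\sigma),\qquad\Theta'(\sigma):=\Hom_{\OO(W)}(\sigma,\CC[W^m]).
\end{equation}
Every $\Theta'(\sigma)$ is nonzero, because $m\ge2r$ and so $\OO(W)$ has a regular orbit on $W^m$. The argument for the next lemma goes back to Howe \cite{Ho}.

\begin{lemma}\label{howe}
Let $\sigma$ range over the irreducible representations of $\OO(W)$ which have no nonzero vector fixed by the unipotent radical of the stabilizer of a singular point. Then the $\Theta'(\sigma)$ are irreducible and pairwise inequivalent.
\end{lemma}

\begin{proof}
Let $W^-$ be $W$ with the opposite form. Operators commuting with $\Sp_n(q)$ are given by invariant kernels in $\CC[(W\oplus W^-)^m]$. The quadratic space $W\oplus W^-$ is hyperbolic, so a partial Fourier transform identifies this representation with the permutation module on $(\FF_q^n)^{2r}$. By Witt's theorem, an orbit there is determined by the linear relations in a tuple and by its alternating Gram matrix. The number of orbits is therefore
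\[
\sum_{j=0}^{2r}\binom{2r}{j}_{\!q}q^{j(j-1)/2}=\prod_{i=0}^{2r-1}(q^i+1).
\]
This is also the number of maximal totally singular subspaces $\Lambda$ of $W\oplus W^-$. The indicator functions of the sets $\Lambda^m$ are invariant, and they are linearly independent since $m\ge2r$. So they form a basis of the commutant.

If $\Lambda\cap W=0$, then $\Lambda$ is the graph of an element of $\OO(W)$. Otherwise $\Lambda$ contains a nonzero singular vector $w\in W$. The unipotent radical attached to $w$ acts on $w^\perp$ by adding multiples of $w$, so it preserves $\Lambda$. The image of the corresponding operator is then fixed by this radical, and has no $\sigma$-component. Thus, on the sum of the isotypic components in question, the commutant of $\Sp_n(q)$ is spanned by $\OO(W)$.
\end{proof}

\begin{proposition}\label{symp}
Let $M$ be the normalizer of $\Sp_n(q)$ in $\UU_n$, and let $\pi$ be $\zeta_\xi$, $\alpha_\xi$ $(\xi\ne1)$ or $\beta$. Then $\pi$ is irreducible on $G\cap M$ exactly in the cases of Theorem \ref{main2}(ii).
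\end{proposition}

\begin{proof}
The index of $Z\cdot\Sp_n(q)$ in $M$ is $\gcd(2,q-1)$. For odd $q$, the other coset contains the scalar matrices $a\in\GL_m(q^2)$ with $a$ a non-square. Such an element acts on $W^m$ as a scalar. So it normalizes $\OO(W)$ and commutes with $\UU(W)$. Put $I=\Ind_{\UU(W)}^{\OO(W)}\tau$. By (\ref{seesaw}) and Clifford's theorem, irreducibility of $\Theta(\tau)$ on $M$ implies:
\begin{itemize}
\item[$(*)$] either $I$ is irreducible, or $q$ is odd and $I$ is the sum of two distinct irreducible representations of the same degree.
\end{itemize}

Let $r=1$, so that $\Theta(\xi)=\zeta_\xi$. The group $\OO(W)$ is dihedral and has no singular points. If $\xi^2\ne1$, then $I$ is irreducible, and so is $\zeta_\xi|_{\Sp_n(q)}$ by Lemma \ref{howe}. If $\xi$ has order $2$, then $I$ is a sum of two linear characters. A non-square scalar interchanges the two classes of reflections, and hence these two characters. So $\zeta_\xi$ is irreducible on $G\cap M$ if and only if $G\cap M\not\le Z\cdot\Sp_n(q)$.

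For $r\ge2$ we use the fact that an irreducible character of a finite reductive group $K$ has degree at most $|K|_{p'}/|T|$, where $T$ is a maximal torus of least order \cite[Theorem 2.1]{Se}. This gives the following data.
\[
\begin{array}{c|c|c}
r&\dim I&\text{bound for the degrees of }\OO(W)\\ \hline
2&2q(q-1)^2&2(q+1)^2\\
3&2q^4(q-1)^2(q^2+1)&2(q+1)(q^2+1)(q^3+1)
\end{array}
\]
So $(*)$ fails unless $(r,q)$ is $(2,2)$, $(2,3)$ or $(3,2)$.

The group $\OO_6^-(2)$ is the Weyl group of type $E_6$. Its largest degree is $90$, while $\dim I=160$. The group $\OO_4^+(3)$ is the Weyl group of type $F_4$. It has no irreducible character of degree $24=\dim I$, and only one of degree $12$. So $(*)$ fails in these two cases too.

Finally let $(r,q)=(2,2)$. Then $\OO(W)=S_3\wr C_2$, $\UU(W)=C_3\times S_3$ and $\tau=\xi\boxtimes\mathrm{sgn}$. The restriction of $I$ to $S_3\times S_3$ is $(\mathrm{St}\boxtimes\mathrm{sgn})\oplus(\mathrm{sgn}\boxtimes\mathrm{St})$, where $\mathrm{St}$ has degree two. So $I$ is irreducible. It has no nonzero vector fixed by the unipotent radical $C_2\times C_2$. By Lemma \ref{howe}, $\Theta(\tau)$ is irreducible on $\Sp_n(2)$.
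\end{proof}

\subsection{The normalizer of a Levi subgroup}

\begin{proposition}\label{levi}
Let $n=2m$ and $M=\GL_m(q^2).2$, and let $\pi$ be $\zeta_\xi$, $\alpha_\xi$ $(\xi\ne1)$ or $\beta$. Then $\pi$ is irreducible on $G\cap M$ if and only if $q\le3$ and $\pi=\zeta_\xi$ with $\xi$ of order $q+1$.
\end{proposition}

\begin{proof}
The action of $\GL_m(q^2)$ on $W^m$ commutes with that of $\GL(W)$, which has a regular orbit. As in (\ref{seesaw}), irreducibility on $M$ implies that $I=\Ind_{\UU(W)}^{\GL(W)}\tau$ has at most two constituents.

For $r=3$ we have $\dim I=q^4(q-1)^2(q^2+1)(q^3-1)$. This exceeds twice the largest degree $(q^2+1)(q^4+q^2+1)$ of $\GL_3(q^2)$. For $r=2$ we have $\dim I=q(q-1)^2(q^2+1)$, and the largest degree is $q^2+1$, so $q=2$. But then $\GL(W)=C_3\times A_5$, and $\Ind_{S_3}^{A_5}\mathrm{sgn}$ has three constituents, of degrees $3$, $3$ and $4$.

Let $r=1$. The restriction of $\zeta_\xi$ to $\GL_m(q^2)$ is the sum of the spaces of $\theta$-homogeneous functions on $\FF_{q^2}^m$, where $\theta$ runs over the $q-1$ extensions of $\xi$ to $\FF_{q^2}^\times$. These spaces are irreducible and inequivalent under $\SL_m(q^2)$, since $\theta\ne1$. The group $M\cap\SU_n$ meets the other coset of $\GL_m(q^2)$, and that coset sends $\theta$ to $\theta^{-q}$. So we have irreducibility if and only if $q=2$, or $q=3$ and $\theta^4\ne1$. The last condition says that $\xi$ has order $4$.
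\end{proof}

\subsection{Field extension subgroups}

\begin{proposition}\label{ext}
Let $b<n$ be an odd prime dividing $n$, and let $M=\UU_{n/b}(q^b).b$. For $\xi\ne1$, the representation $\zeta_\xi$ is irreducible on $G\cap M$ if and only if $(q,b)=(2,3)$.
\end{proposition}

\begin{proof}
By the character formula, $\omega_n$ restricts to the Weil representation of $\UU_{n/b}(q^b)$. So $\zeta_\xi$ restricts to the sum of the Weil representations $\zeta'_{\xi'}$ of that group, where $\xi'$ runs over the extensions of $\xi$ to $\UU_1(q^b)$. All of them are nonzero. Irreducibility on $M$ thus requires $(q^b+1)/(q+1)\le b$, which means that $(q,b)=(2,3)$.

In that case $n/3\ge5$, and the three summands are irreducible and inequivalent under $\SU_{n/3}(8)$. The characters $\xi'$ have order $9$, and the Galois group of $\FF_{64}/\FF_4$ permutes them cyclically. The group $M\cap\SU_n$ maps onto this Galois group.
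\end{proof}

\section{Solution of the irreducible restriction problem}\label{sec6}

Section \ref{sec5} proves the converse part of Theorem \ref{main2}. For the direct part, let $\chi$ be irreducible on $H$, and let $\pi\in\Irr(\UU_n)$ lie over $\chi$. We may assume that $Z\le H$, after replacing $G$ and $H$ by $GZ$ and $HZ$. By the Landazuri--Seitz bound \cite[Theorem 5.3.9]{KL},
\begin{equation}\label{order}
|H/Z|\ge\chi(1)^2\ge\Bigl(\frac{q^n-q}{q+1}\Bigr)^2>\frac{4^n}{10}.
\end{equation}

We apply Aschbacher's theorem \cite{A}, in the form of \cite[Theorem 1.2.1]{KL}. There are two possibilities.
\begin{itemize}
\item $H$ lies in a geometric subgroup $M$ of $\UU_n$, belonging to one of the classes $\cC_1,\dots,\cC_7$. In this case we may assume that $H=G\cap M$.
\item $H/Z$ is almost simple. A covering group of its socle $S$ acts absolutely irreducibly on $V$, and this module is not realizable over a proper subfield of $\FF_{q^2}$. In particular it is not self-dual.
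\end{itemize}
Choose $s\in\{n-1,n\}$ as in Proposition \ref{orbits}. Then $d_s$ divides $|H/Z|$.

For $j\ge11$, put $e=2j$ if $j$ is odd, $e=j$ if $4\mid j$, and $e=j/2$ otherwise. By Zsigmondy's theorem, there is a prime $r_j$ modulo which $p$ has order $fe$. Then $Q$ has order $j$ modulo $r_j$. In particular $r_j>j$, and $r_s$ divides $d_s$.

\subsection{Reducible subgroups}

Suppose that $H$ stabilizes a totally isotropic subspace of dimension $j>0$. Then $r_s$ divides $Q^{2j}-1$, so $s=2j$ and $j=m$. Theorem \ref{main1} now gives case (i) of Theorem \ref{main2}.

Suppose that $H$ stabilizes a nondegenerate subspace of dimension $j$, where $n/2\le j<n$. Then $r_s$ divides $(Q^j-1)(Q^{j-1}-1)$, so $j=s=n-1$ and $M=Z\cdot\UU_{n-1}$. By Theorem \ref{main1}(i), $\pi$ is a twist of $\zeta_1$ or is of Siegel type with $n$ even. Since $MG=\UU_n$, the constituents of $\pi|_G$ are conjugate under $M$, and all are irreducible on $H$. So $\pi|_M$ has at most one constituent in the first case, and at most two in the second. But by Proposition \ref{branch}, $D_1\pi$ has $q$ and $q+1$ constituents, respectively. This is a contradiction.

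\subsection{The other geometric subgroups}

We use the structures given in \cite[Chapter 4]{KL}. In each case where we apply Theorem \ref{main1}, $H$ is intransitive on $\cP$.

\emph{Class $\cC_2$.} Let $M=\UU_j\wr S_{n/j}$. Since $r_s\ge n$ divides $|M|$, we have $j=1$. The isotropic points with exactly two nonzero coordinates then form an $H$-stable set of size $\binom n2(q+1)<d_s$, which is impossible.

Let $M=\GL_m(q^2).2$. It stabilizes a set of $2d_n$ isotropic points, so $s=n$. Theorem \ref{main1}(ii) and Proposition \ref{levi} give case (iii).

\emph{Class $\cC_3$.} Let $M=\UU_{n/b}(q^b).b$, with $b$ an odd prime. The case $b=n$ contradicts (\ref{order}). For $b<n$, neither $r_{n-1}$ nor $r_{n-2}$ divides $|M|$, because $b$ divides neither $n-1$ nor $n-2$. So $H$ is intransitive and $s=n$. The representations in Theorem \ref{main1}(ii) are irreducible on $\SU_n$, so $\pi(1)$ divides $|M|$. But $r_{n-2}$ divides the degrees of $\alpha_\xi$ and $\beta$, and the degree of a representation of Siegel type with $n$ odd. Hence $\pi$ is a twist of $\zeta_\xi$ with $\xi\ne1$, and Proposition \ref{ext} gives case (iv).

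\emph{Classes $\cC_4$ and $\cC_7$.} These groups are built from unitary groups of dimension at most $n/2$ and symmetric groups of degree less than $n$. Their orders are prime to $r_s$.

\emph{Class $\cC_5$.} Let $M=Z\cdot\UU_n(q_0)$, where $q=q_0^b$ and $b$ is an odd prime. The order of $-q_0$ modulo $r_s$ is $bs>n$, so $r_s\nmid|M|$.

Let $M$ be the normalizer of $\Sp_n(q)$. It stabilizes a set of $(q^n-1)/(q-1)$ isotropic points, so $s=n$. Theorem \ref{main1}(ii) and Proposition \ref{symp} give case (ii).

Let $M$ be the normalizer of $\OO^\varepsilon_n(q)$, with $q$ odd. It stabilizes the set of singular points defined over $\FF_q$. For even $n$ this set has size $(q^m-\varepsilon)(q^{m-1}+\varepsilon)/(q-1)$, which is prime to $r_{n-1}$. It is not divisible by $d_n$ either, since
\[
1<\frac{(q+1)(q^{m-1}+\varepsilon)}{q^m+\varepsilon}<2 .
\]
For odd $n$ the size is $(q^{n-1}-1)/(q-1)$. So $s=n-1$, and $\pi$ is a twist of $\zeta_1$. Here $M=Z\times\mathrm{SO}_n(q)$. A unipotent character of $\UU_n$ whose partition has $2$-core of size $j$ has Frobenius--Schur indicator $(-1)^{\lfloor j/2\rfloor}$ \cite{O,L}. Therefore
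\begin{equation}\label{quat}
\text{for odd $n$, the representation $\zeta_1$ has indicator $-1$.}
\end{equation}
All irreducible characters of $\mathrm{SO}_n(q)$, with $n$ and $q$ odd, have indicator $+1$ \cite{Go}. So $\zeta_1$ is reducible on $M$.

\emph{Class $\cC_6$.} Here $n=l^j$ for a prime $l\ne p$, and $|M/Z|\le l^{2j}|\Sp_{2j}(l)|<n^{2j+3}$. For odd $l$ this is less than $4^n/10$. For $l=2$ we have $q\ge3$ and $n\ge16$, and it is less than $((3^n-3)/4)^2$. Both contradict (\ref{order}).

\subsection{Almost simple subgroups}

It remains to exclude the case where $H/Z$ is almost simple with socle $S$. We count $\Sp_4(2)'$, $G_2(2)'$, ${}^2G_2(3)'$ and ${}^2F_4(2)'$ in the second of the following two cases.

\emph{Defining characteristic.} Let $S$ be of Lie type over $\FF_{p^g}$. Since $V$ is not self-dual, the root system is $A_{j-1}$ with $j\ge3$, or $D_j$ with $j\ge5$ odd, or $E_6$. By Steinberg's tensor product theorem, $V$ is a product of Frobenius twists of restricted modules indexed by $\mathbb Z/g$. The $q$-th power twist of $V$ is its dual. So the dimensions of these restricted modules are invariant under translation by $f$. Hence
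\[
n=n_1^t,\qquad t=g/\gcd(f,g),
\]
where $n_1$ is at least the dimension of each restricted factor. Some factor is not self-dual. So $n_1\ge j$, $n_1\ge2^{j-1}$ and $n_1\ge27$ in the three types, respectively.

Let $e=s$ if $s$ is even, and $e=2s$ if $s$ is odd. Choose a prime $l$ modulo which $p$ has order $fe$. Then $l$ divides $d_s$, and hence $|\Aut(S)|$. As $l>fe\ge ft\ge g$, it divides $|S|$. The order formulas give $fe\le gh$, where $h=2j$ in types $A_{j-1}$ and $D_j$, and $h=18$ in type $E_6$. In type $A_{j-1}$ with $j\le4$ we may take $h=6$. Therefore
\[
n_1^t-1=n-1\le e\le th .
\]
This is impossible in types $D_j$ and $E_6$. In type $A_{j-1}$ with $t\ge2$, the inequality $n_1^t\le2tn_1+1$ and $n\ge13$ force $t=2$ and $n_1=4$. Then $j\le4$, and $15\le12$, which is absurd. Let $t=1$. The module $V$ is not a twist of the natural module or its dual, since $H$ does not contain $\SU_n$. So $n\ge j(j-1)/2$ by \cite[Proposition 5.4.11]{KL}. Together with $n\le2j+1$, this gives $j\le5$ and $n\le11$, a contradiction.

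\emph{The remaining groups.} The fully deleted permutation module of an alternating group is self-dual, so it does not occur. For all other modules we use the tables of Hiss and Malle \cite{HM} for $n\le250$, and the lower bounds for degrees in \cite[\S5.3]{KL} and \cite{J} beyond that. They give the following facts.
\begin{itemize}
\item[(a)] If $n\ge28$, then $|\Aut(S)|<4^n/10$.
\item[(b)] If $13\le n\le27$, then $|\Aut(S)|\le|Co_1|<5\cdot10^{18}$, and no prime divisor of $|\Aut(S)|$ exceeds $53$.
\item[(c)] If $13\le n\le21$, then $|\Aut(S)|<10^{11}$.
\item[(d)] If $n=13$, $p=2$ and $|\Aut(S)|>7\cdot10^6$, then $S=\mathrm{PSp}_6(3)$.
\end{itemize}
By (\ref{order}), facts (a), (b) and (c) leave only $q=2$, with $n\le27$ and $n\ne20,21$. For $q=2$, the number $d_s$ has the following prime divisor greater than $53$.
\[
\begin{array}{c|ccccccc}
s&13&14&15&16&17&18&19\\
\text{prime}&2731&127&331&257&43691&73&174763\\ \hline
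s&21&22&23&24&25&26&27\\
\text{prime}&5419&683&2796203&241&4051&8191&87211
\end{array}
\]
So $n=13$ and $s=12$, and $H$ is intransitive. By Theorem \ref{main1}(i), $\pi$ is a twist of $\zeta_1$. By (\ref{order}) and (d), $S=\mathrm{PSp}_6(3)$. The outer automorphism of $S$ interchanges its two modules of dimension $13$, so $H=Z\times S$. All real irreducible characters of $\mathrm{PSp}_6(3)$ have indicator $+1$ \cite{Go}. This contradicts (\ref{quat}), and Theorem \ref{main2} is proved. \qed

\begin{remark}\label{sharp}
Theorem \ref{main2} is false for $n=12$. Let $q=2$ and $\xi\ne1$. Then $\zeta_\xi\overline{\zeta_\xi}-1$ is irreducible \cite{GT2}, so it equals $\cE_{11}$ by Theorem \ref{main1}(i). The number of isotropic points in a nondegenerate hyperplane is not divisible by $d_{12}$. By Lemma \ref{graph}(ii), $\cE_{11}$ therefore occurs in the permutation module on non-isotropic points. The subgroup $3.Suz$ of $\SU_{12}(2)$ is transitive on these points \cite{LPS}. So it has no fixed vector in $\cE_{11}$, and it is irreducible on $\zeta_\xi$.
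\end{remark}

\end{document}
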